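# A short proof of the coupling reflection symmetry of the hyperbolic Ruijsenaars system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belousov, Derkachov, Kharchev and Khoroshkin proved that the two families of Baxter operators of the hyperbolic Ruijsenaars system commute. They deduced that the wave function is invariant, up to an explicit factor, under $g\mapsto\omega_1+\omega_2-g$. Their proof degenerates Rains' transformation of elliptic hypergeometric integrals and uses three earlier papers. We give a self-contained proof for the same range of complex parameters. The central step is one partial fraction expansion followed by a one-variable contour shift that crosses no poles. The only facts quoted are standard properties of the double sine function.

## 1. Introduction

### 1.1. The theorem

Let $\operatorname{Re}\omega_1,\operatorname{Re}\omega_2>0$ and $\omega=\omega_1+\omega_2$. For $a\in\mathbb C$ put
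$$a^*=\omega-a,\qquad \hat a=\frac a{\omega_1\omega_2},\qquad \nu_a=\operatorname{Re}\hat a .$$
Let $S(z)=S_2(z|\omega_1,\omega_2)$ be the double sine function, and define
$$K_a(t)=\frac1{S(a^*/2+it)\,S(a^*/2-it)} .$$
Let $\hat K_a$ be the same function with $(a,\omega_1,\omega_2)$ replaced by $(\hat a,\hat\omega_1,\hat\omega_2)$.

For $x\in\mathbb R^p$ and $y\in\mathbb R^q$ write $\underline x=\sum_jx_j$ and $K_a(x,y)=\prod_{j,k}K_a(x_j-y_k)$. Set
$$\Delta(y)=\prod_{j<k}4\sinh\frac{\pi(y_j-y_k)}{\omega_1}\sinh\frac{\pi(y_j-y_k)}{\omega_2},\qquad Dy=\frac{\Delta(y)}{q!}\prod_{k=1}^q\frac{dy_k}{\sqrt{\omega_1\omega_2}} .$$
Empty products equal $1$, and integration over $\mathbb R^0$ is evaluation.

The coupling constant $g$ satisfies the assumptions of [B4]:
$$0<\operatorname{Re}g<\operatorname{Re}\omega,\qquad \nu_g>0,\qquad \nu_{g^*}>0. \tag{1}$$
Put
$$\eta(x)=\prod_{j<k}K_{g^*-g}(x_j-x_k)=\prod_{j\ne k}S\bigl(g+i(x_j-x_k)\bigr)^{-1},\qquad \hat\eta(\boldsymbol\lambda)=\prod_{j<k}\hat K_{g-g^*}(\lambda_j-\lambda_k).$$
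Let $T_{p,q}(\lambda)$ and $T^*_{p,q}(\lambda)$ be the integral operators whose kernels with respect to $Dy$ are
$$\begin{aligned}
T_{p,q}(x,y;\lambda)&=S(g)^{-q}\,e^{2\pi i\lambda(\underline x-\underline y)}\,K_g(x,y)\,\eta(y),\\
T^*_{p,q}(x,y;\lambda)&=S(g)^{q}\,e^{2\pi i\lambda(\underline x-\underline y)}\,\eta(x)^{-1}K_{g^*}(x,y).
\end{aligned}$$
The star does not denote an adjoint. The Baxter operators and raising operators of [B4] are
$$Q_n=T_{n,n},\qquad Q_n^*=T^*_{n,n},\qquad \Lambda_n=T_{n,n-1},\qquad \Lambda^*_n=T^*_{n,n-1}.$$
The wave function of Hallnäs and Ruijsenaars [HR1] is
$$\Psi_{\boldsymbol\lambda}(x;g)=\Lambda_n(\lambda_n)\cdots\Lambda_1(\lambda_1)\,1,\qquad x\in\mathbb R^n .$$

**Theorem 1.** *Assume (1).*

**(a)** *The following identities of kernels hold. In each stated strip the kernels are absolutely convergent integrals, holomorphic in $\lambda,\rho$.*
$$Q_n^*(\lambda)Q_n(\rho)=Q_n(\rho)Q_n^*(\lambda),\qquad |\operatorname{Im}(\lambda-\rho)|<\tfrac12(\nu_g+\nu_{g^*}), \tag{2}$$
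$$Q_n^*(\lambda)\Lambda_n(\rho)=\hat K_g(\lambda-\rho)\,\Lambda_n(\rho)Q^*_{n-1}(\lambda),\qquad |\operatorname{Im}(\lambda-\rho)|<\tfrac12\nu_{g^*}, \tag{3}$$
$$\Lambda^*_{n+1}(\lambda)\Lambda_n(\rho)=\hat K_{g-g^*}(\lambda-\rho)\,\Lambda_{n+1}(\rho)\Lambda_n^*(\lambda),\qquad |\operatorname{Im}(\lambda-\rho)|<\min(\nu_g,\nu_{g^*}). \tag{4}$$

**(b)** *In the domain where all $|\operatorname{Im}(\lambda_j-\lambda_k)|<\nu_g$, the integral $\Psi_{\boldsymbol\lambda}(x;g)$ converges absolutely and is holomorphic and symmetric in $\boldsymbol\lambda$. If all $|\operatorname{Im}(\lambda_j-\lambda_k)|<\min(\nu_g,\nu_{g^*})$, then*
$$\Psi_{\boldsymbol\lambda}(x;g)=\hat\eta(\boldsymbol\lambda)^{-1}\,\eta(x)^{-1}\,\Psi_{\boldsymbol\lambda}(x;g^*). \tag{5}$$
*Consequently (5) persists under meromorphic continuation in $x$ and $\boldsymbol\lambda$.*

**(c)** *If all $|\operatorname{Im}(\lambda_j-\lambda_k)|<\nu_g$ and all $|\operatorname{Im}(\lambda-\lambda_j)|<\nu_{g^*}/2$, then, with absolute convergence,*
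$$Q_n^*(\lambda)\Psi_{\boldsymbol\lambda}=\prod_{j=1}^n\hat K_g(\lambda-\lambda_j)\,\Psi_{\boldsymbol\lambda}.$$

The main results of [B4] are the reflection symmetry (5) and the commutativity (2). Theorem 1 contains all five theorems of that paper, and the domain in (c) contains the one given there.

Two misprints in the preprint [B4] matter when comparing statements. Its second expression for the strip in (2) omits a factor $1/2$. Its coefficient in (4) is labelled $K_{2\hat g}$, while the explicit formula stated and proved there is the one above.

### 1.2. Earlier proofs

Hallnäs and Ruijsenaars conjectured (5) in [HR1] and proved it for $n=2$ in [HR2].

The general proof in [B4] starts from Rains' elliptic $A_n\leftrightarrow A_m$ transformation [Ra1] and its hyperbolic limit [Ra2]. Three further limits give (2), and two more give (3) and (4). Each limit needs a domination estimate. The passage to (5) uses convergence estimates from [B2]. It also uses the symmetry of $\Psi$ in $\boldsymbol\lambda$, which [B2] derives from the commutativity of the operators $Q_n(\lambda)$, the main theorem of [B1]. The proof of (c) also draws on [B3].

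In gauge theory, (5) is the "flip-flip duality" of [APZ]. It was derived by iterating Aharony duality in [HPS, App. A.2]; see also [GMW, App. B]. This is the shortest earlier route I know. It takes the integral identity for Aharony duality as input. That identity is van de Bult's [vdB, Thm 5.5.11] (see [BCC, §5.2]), and it too was obtained by degenerating Rains' elliptic transformations.

Hwang, Yi and Yoshida [HYY] derive the same identity by factorizing both sides into multiple $q$-series and applying a wall-crossing formula. That formula is Kajihara's Euler transformation [Y].

### 1.3. What is new

The identities are known. The contribution is the proof, which has three parts.

1. **A direct proof of the integral transformation** (Section 3). The quotient of its two sides has two incommensurable periods and tends to $1$. No elliptic integrals, degenerations, infinite series or determinants are used. Relations (2)–(4) are three specializations.
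2. **One convergence estimate** for all the iterated integrals (Lemma 3).
3. **The symmetry in $\boldsymbol\lambda$ as a consequence of (4)** (Section 5). This removes the dependence on [B1, B2].

The underlying techniques have precedents. Partial fractions and contour shifts are a classical source of difference equations for such integrals [Gu]. Bilinear relations appear in [Ra3], and [RS] proves an elliptic transformation using determinants and a system of difference equations. Uniqueness from two incommensurable periods is standard [Ru]. Moving $\Lambda^*$ through the product that defines $\Psi$ is the argument of [HPS, B4]. I have not found in the literature the direct derivation of the scalar relation (10) below, on which this proof rests.

## 2. The double sine function

We use the following standard facts; see [Ru], [Ra2, §2] and the appendices of [B1].

The function $S$ is meromorphic in $(z,\omega_1,\omega_2)$ and symmetric in the periods. Its zeros are $-j\omega_1-k\omega_2$ and its poles are $\omega+j\omega_1+k\omega_2$, for integers $j,k\ge0$. It satisfies
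$$\frac{S(z)}{S(z+\omega_2)}=2\sin\frac{\pi z}{\omega_1},\qquad S(z)S(\omega-z)=1,\qquad S'(0)=\frac{2\pi}{\sqrt{\omega_1\omega_2}} .$$
As $\operatorname{Im}z\to\pm\infty$, locally uniformly in $\operatorname{Re}z$ and the periods,
$$S(z)\sim\exp\left(\pm\frac{\pi i}{2\omega_1\omega_2}\Bigl[\bigl(z-\tfrac\omega2\bigr)^2-\tfrac1{12}(\omega_1^2+\omega_2^2)\Bigr]\right).$$

It follows that $\Delta(y)=\prod_{j\ne k}S(i(y_j-y_k))$, that $K_{-a}=1/K_a$ and $K_0=1$, and that
$$K_a(t)\sim e^{\mp\pi\hat at}\qquad(\operatorname{Re}t\to\pm\infty), \tag{6}$$
locally uniformly in $\operatorname{Im}t$, $a$ and the periods. Put $\|t\|=\sum_j|t_j|$ and $V(t)=\sum_{j<k}|t_j-t_k|$. For real arguments and $\operatorname{Re}a^*>0$ we then have
$$|K_a(s)|\le Ce^{-\pi\nu_a|s|},\qquad |\Delta(t)|\le Ce^{\pi\nu_\omega V(t)}, \tag{7}$$
with $C$ locally uniform in the parameters. The same bounds hold on horizontal strips, away from poles.

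Write
$$\alpha=\frac\pi{\omega_1},\qquad \beta=\frac\pi{\omega_2},\qquad h=\frac{i\omega_2}2,\qquad [z]=2\sin\alpha z .$$
The difference equation for $S$ gives
$$K_{a-\omega_2}(t\pm h)=[a^*/2\mp it]\,K_a(t). \tag{8}$$

## 3. The integral transformation

Fix $n,m\ge0$ with $N=n+m\ge1$, and fix $x\in\mathbb R^N$. For $\mathbf g=(g_1,\dots,g_N)$ put
$$w(t)=e^{2\pi i\lambda t}\prod_{l=1}^NK_{g_l}(t-x_l),\qquad w^*(y)=e^{-2\pi i\lambda y}\prod_{l=1}^NK_{g_l^*}(y-x_l),$$
$$I(\lambda)=\int_{\mathbb R^n}\prod_{j=1}^nw(t_j)\,Dt,\qquad I^*(\lambda)=\int_{\mathbb R^m}\prod_{k=1}^mw^*(y_k)\,Dy,$$
$$\sigma=n\omega-\sum_lg_l=\sum_lg_l^*-m\omega,\qquad M=\prod_{j,l=1}^NS\Bigl(\frac{g_j^*+g_l^*}2-i(x_j-x_l)\Bigr)^{-1}.$$
Let $\mathcal D$ be the set of $(\omega_1,\omega_2,\mathbf g,\lambda)$ such that
$$\operatorname{Re}\omega_1,\operatorname{Re}\omega_2>0,\qquad 0<\operatorname{Re}g_l<\operatorname{Re}\omega,\qquad 2|\operatorname{Im}\lambda|+|\nu_\sigma|<\nu_\omega .$$

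The following is the form of the Aharony duality identity that we need.

**Theorem 2.** *On $\mathcal D$ both integrals converge absolutely and are holomorphic, and*
$$I(\lambda)=M\,e^{2\pi i\lambda\underline x}\,\hat K_\sigma(\lambda)\,I^*(\lambda). \tag{9}$$

**Proof.** Denote the right side by $J(\lambda)$. Since $V(t)\le(n-1)\|t\|$, the bounds (7) show that the integrand of $I$ is at most
$$C\exp\bigl(-\pi(\nu_\omega-|\nu_\sigma|-2|\operatorname{Im}\lambda|)\,\|t\|\bigr).$$
The same bound holds for $I^*$. The factors $M$ and $\hat K_\sigma(\lambda)$ have no zeros or poles on $\mathcal D$. So $I$ and $J$ are holomorphic on $\mathcal D$ and continuous in $x$.

Put $\lambda_\pm=\lambda\pm i/(2\omega_1)$. Let $\mathcal D_1\subset\mathcal D$ be the open set on which $\lambda_+$ and $\lambda_-$ both give points of $\mathcal D$. It is defined by $2|\operatorname{Im}\lambda|+|\nu_\sigma|<\operatorname{Re}(1/\omega_2)$.

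For fixed periods, the fibres of $\mathcal D$ and $\mathcal D_1$ are convex. They are nonempty, since they contain $\lambda=0$, $g_l=\theta\omega$ for $\theta\in(0,1)$ close to $n/N$. Hence both open sets are connected. A holomorphic identity on either set therefore needs to be checked only on a nonempty open set of real parameters.

**Step 1. On $\mathcal D_1$ we have**
$$I(\lambda_+)J(\lambda_-)=I(\lambda_-)J(\lambda_+). \tag{10}$$

We may assume that all parameters are real and that
$$N\omega_2+|\sigma|<\omega_1,\qquad\text{equivalently}\qquad N\alpha+\pi|\hat\sigma|<\beta. \tag{11}$$

We start from the classical identity
$$\Bigl[\sum_{l=1}^N(a_l-b_l)\Bigr]=\sum_{j=1}^N\frac{\prod_l[a_l-b_j]}{\prod_{r\ne j}[b_r-b_j]} .$$
It is the residue theorem, on a period strip, for the $\omega_1$-periodic function $\prod_l[z+a_l]/[z+b_l]$. For $\epsilon=\pm1$ take
$$a_l=\frac{g_l^*}2+\epsilon ix_l,\qquad b=\Bigl(\epsilon it_1,\dots,\epsilon it_n,\ \frac\omega2+\epsilon iy_1,\dots,\frac\omega2+\epsilon iy_m\Bigr).$$
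With $Z=\underline x-\underline t-\underline y$, the identity becomes
$$[\sigma/2+\epsilon iZ]=\sum_{j=1}^nA_j^\epsilon-\sum_{k=1}^mB_k^{-\epsilon}, \tag{12}$$
where
$$A_j^\epsilon=\frac{\prod_l[g_l^*/2-\epsilon i(t_j-x_l)]}{\prod_{r\ne j}[-\epsilon i(t_j-t_r)]\ \prod_k[\omega/2-\epsilon i(t_j-y_k)]}$$
and $B_k^\epsilon$ is given by the same formula with $t\leftrightarrow y$ and $g_l^*\to g_l$.

Write
$$\langle f\rangle=\iint f(t,y)\prod_jw(t_j)\prod_kw^*(y_k)\,Dt\,Dy .$$
We claim that $e^{-\epsilon\pi\omega_2\lambda}\langle A_j^\epsilon\rangle$ does not depend on $\epsilon$. By symmetry take $j=1$. We use (8) and the two identities
$$\frac{4\sinh\alpha u\,\sinh\beta u}{[-\epsilon iu]}=2\cosh\beta(u+\epsilon h),\qquad [\omega/2-\epsilon iu]=2\cosh\alpha(u+\epsilon h).$$
They give
$$e^{-\epsilon\pi\omega_2\lambda}A_1^\epsilon\,w(t_1)\,\Delta(t)=v(t_1+\epsilon h)\,\Delta(t_2,\dots,t_n), \tag{13}$$
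where the function
$$v(s)=e^{2\pi i\lambda s}\prod_{l=1}^NK_{g_l-\omega_2}(s-x_l)\ \frac{\prod_{r=2}^n2\cosh\beta(s-t_r)}{\prod_{k=1}^m2\cosh\alpha(s-y_k)}$$
does not depend on $\epsilon$.

Since $g_l^*>0$ and $\omega_2<\omega_1$, the function $v$ has no poles in $|\operatorname{Im}s|\le\omega_2/2$. By (6) it is $O(e^{-(\beta-\pi\hat\sigma)|s|})$ there. Cauchy's theorem gives
$$\int_{\mathbb R}v(t_1+h)\,dt_1=\int_{\mathbb R}v(t_1-h)\,dt_1 .$$

It remains to justify integrating over $t_1$ first. The factors $[-\epsilon i(t_1-t_r)]$ cancel against $\Delta(t)$, and $|\cosh\alpha(u\pm h)|\ge\cos(\alpha\omega_2/2)>0$ for real $u$. Thus
$$|A_1^\epsilon\Delta(t)|\le Ce^{N\alpha|t_1|+(n-1)(\alpha+\beta)\|t\|}.$$
By (7) and (11), the full integrand of $\langle A_1^\epsilon\rangle$ is $O(e^{-\alpha(\|t\|+\|y\|)})$. Fubini's theorem applies, and the claim follows.

The same argument with $(t,n,\mathbf g,\lambda)\leftrightarrow(y,m,\mathbf g^*,-\lambda)$ shows that $e^{-\epsilon\pi\omega_2\lambda}\langle B_k^{-\epsilon}\rangle$ does not depend on $\epsilon$. So (12) yields
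$$e^{-\pi\omega_2\lambda}\bigl\langle[\sigma/2+iZ]\bigr\rangle=e^{\pi\omega_2\lambda}\bigl\langle[\sigma/2-iZ]\bigr\rangle .$$
Writing the sines as exponentials turns this into
$$c_-\langle e^{\alpha Z}\rangle=c_+\langle e^{-\alpha Z}\rangle,\qquad c_\pm=2\cos\bigl(\alpha\sigma/2\pm i\pi\omega_2\lambda\bigr). \tag{14}$$
Formula (8) for the periods $\hat\omega_1=1/\omega_2$, $\hat\omega_2=1/\omega_1$ reads $\hat K_\sigma(\lambda_\pm)=c_\pm\hat K_{\sigma+\omega_2}(\lambda)$. Hence
$$I(\lambda_\pm)J(\lambda_\mp)=M\,e^{2\pi i\lambda\underline x}\,\hat K_{\sigma+\omega_2}(\lambda)\;c_\mp\langle e^{\pm\alpha Z}\rangle ,$$
and (14) gives (10).

**Step 2. On an open set of real parameters, $I/J\to1$ as $\lambda\to+\infty$.**

We no longer assume (11). By continuity it suffices to prove (9) for distinct $x_l$, so assume they are distinct. Let the periods and the $g_l\in(0,\omega)$ be real, and put $\delta=\min(\omega_1,\omega_2)$. Require that $|\sigma|<\delta$ and that, for some $\tau\in(0,\omega/2)$,
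$$\tau-\delta<g_l^*/2<\tau\quad(l\le n),\qquad \tau<g_l^*/2<\tau+\delta\quad(l>n).$$
These conditions define an open set $\mathcal U$ of real $(\omega_1,\omega_2,\mathbf g)$. It is nonempty: perturb the point $g_l=\theta\omega$ and take $\tau=(1-\theta)\omega/2$.

Put $u_l=x_l+ig_l^*/2$. Then
$$\begin{aligned}
K_{g_l}(s-x_l)&=\frac1{S(i(s-u_l))\,S(g_l^*-i(s-u_l))},\\
K_{g_l^*}\bigl(s-\tfrac{i\omega}2-x_l\bigr)&=\frac{S(g_l^*-i(s-u_l))}{S(-i(s-u_l))} .
\end{aligned} \tag{15}$$
The only poles of $w$ in $0\le\operatorname{Im}t\le\tau$ are the simple poles $u_1,\dots,u_n$. The only poles of $w^*$ in $\tau-\omega/2\le\operatorname{Im}y\le0$ are the simple poles $u_l-i\omega/2$ with $l>n$.

In $I$, move each contour to $\mathbb R+i\tau$. In each resulting term, every variable either sits at one of these poles or runs over the new line. Terms that use a pole twice vanish because of the factor $\Delta$. There are $n!$ equal terms that use all $n$ poles.

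In every other term, $\operatorname{Im}\underline t$ is a constant larger than $\operatorname{Im}(u_1+\dots+u_n)$. Since $\lambda$ enters only through $e^{2\pi i\lambda\underline t}$, those terms are exponentially smaller as $\lambda\to+\infty$. Treat $I^*$ in the same way, moving its contours down to $\mathbb R+i(\tau-\omega/2)$.

We compute the leading terms from (15). In both cases the singular factor contributes $2\pi/S'(0)=\sqrt{\omega_1\omega_2}$, which cancels the normalization of the measure. The factor $\Delta$ cancels all $S(i(u_j-u_l))^{-1}$ in which $j\ne l$ both label crossed poles. Put
$$P=\prod_{j\le n<l}S(i(u_j-u_l))^{-1},\qquad M_j=\prod_{l=1}^NS(g_l^*-i(u_j-u_l))^{-1}.$$
These numbers are finite and nonzero, and we obtain
$$I(\lambda)\sim P\prod_{j\le n}M_j\,e^{2\pi i\lambda u_j},\qquad I^*(\lambda)\sim P\prod_{j>n}M_j^{-1}e^{-2\pi i\lambda(u_j-i\omega/2)} .$$
Now $\prod_{j=1}^NM_j=M$ and $\sum_{j=1}^Nu_j-im\omega/2=\underline x+i\sigma/2$. Therefore
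$$I(\lambda)/I^*(\lambda)\sim M\,e^{2\pi i\lambda\underline x}\,e^{-\pi\sigma\lambda}.$$
By (6), $\hat K_\sigma(\lambda)\sim e^{-\pi\sigma\lambda}$. So $I/J\to1$.

**Step 3. Conclusion.**

Take a point of $\mathcal U$ with $\omega_1/\omega_2$ irrational. The quotient $F=I/J$ is meromorphic in the strip $2|\operatorname{Im}\lambda|<\hat\omega-|\hat\sigma|$. Since $|\sigma|<\delta$, the width of this strip exceeds both $1/\omega_1$ and $1/\omega_2$.

By (10), $F$ extends to a meromorphic function on $\mathbb C$ with period $i/\omega_1$. Both $I$ and $J$ are symmetric in the periods, so (10) also holds with $\omega_1$ and $\omega_2$ exchanged. By the identity theorem, the extension also has period $i/\omega_2$. Its periods are thus dense in $i\mathbb R$, so it is constant. By Step 2 the constant is $1$.

By continuity, (9) holds on all of $\mathcal U$ for real $\lambda$. It therefore holds on $\mathcal D$. ∎

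## 4. The exchange relations

**Proof of Theorem 1(a).** Let $p+q=n+m\ge1$, $x\in\mathbb R^p$ and $z\in\mathbb R^q$. Apply Theorem 2 to the $N=p+q$ points $(x,z)$. Give each point of $x$ the parameter $g^*$, and each point of $z$ the parameter $g$. Then
$$\sigma=(n-p)g^*+(n-q)g,\qquad M=S(g)^{q-p}\,\eta(x)\,\eta(z)^{-1}.$$
Here the mixed factors of $M$ cancel in pairs, because $S(\omega/2+iu)S(\omega/2-iu)=1$.

The kernels of $T^*_{p,n}(\lambda)T_{n,q}(\rho)$ and $T_{p,m}(\rho)T^*_{m,q}(\lambda)$ with respect to $Dz$ are, respectively,
$$S(g)^{n-q}\,\frac{\eta(z)}{\eta(x)}\,e^{2\pi i(\lambda\underline x-\rho\underline z)}\,I(\rho-\lambda)\qquad\text{and}\qquad S(g)^{q-m}\,e^{2\pi i(\rho\underline x-\lambda\underline z)}\,I^*(\rho-\lambda).$$
Since $n-p=q-m$ and $\hat K_\sigma$ is even, (9) says exactly that
$$T^*_{p,n}(\lambda)\,T_{n,q}(\rho)=\hat K_\sigma(\lambda-\rho)\,T_{p,m}(\rho)\,T^*_{m,q}(\lambda)$$
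whenever $2|\operatorname{Im}(\lambda-\rho)|<\nu_g+\nu_{g^*}-|\nu_\sigma|$.

The three choices
$$(p,q,m)=(n,n,n),\qquad(n,n-1,n-1),\qquad(n+1,n-1,n)$$
give $\sigma=0$, $\sigma=g$ and $\sigma=g-g^*$. These are (2), (3) and (4), with the stated strips. ∎

## 5. The wave function

To use (3) and (4) inside iterated integrals we need absolute convergence. For $\kappa\ge0$ put
$$H_\kappa(x)=\exp\pi\bigl(\kappa\|x\|-\nu_gV(x)\bigr).$$
Let $\mathcal F_\kappa$ be the class of measurable functions, in any number of real variables, that are $O(H_{\kappa'})$ for every $\kappa'>\kappa$. It contains the constant $1$ on $\mathbb R^0$.

**Lemma 3.** *Let $(U,\nu)$ be $(T_{p,q}(\lambda),\nu_g)$ or $(T^*_{p,q}(\lambda),\nu_{g^*})$. Suppose that either*

- *$p=q+1$ and $2|\operatorname{Im}\lambda|\le\kappa<\nu$, or*
- *$p=q$ and $2|\operatorname{Im}\lambda|+\kappa<\nu$.*

*Then $f\mapsto\int|U(x,y)\Delta(y)f(y)|\,dy$ preserves $\mathcal F_\kappa$.*

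**Proof.** Put $E=\sum_{j,k}|x_j-y_k|-V(x)-V(y)$. For both kernels, (7) gives
$$|U(x,y)\Delta(y)|\le C\exp\pi\bigl(2|\operatorname{Im}\lambda|\,|\underline x-\underline y|-\nu E-\nu_gV(x)+\nu_gV(y)\bigr).$$

We use the familiar expression of distances through counting functions. For $s>0$ let $X(s)$ count the $x_j>s$, and for $s<0$ let it count the $x_j<s$. Define $Y(s)$ from $y$ in the same way, and put $d=X-Y$. The distance between two points is the measure of the set of $s$ separating them. Therefore
$$E=\int\bigl(X(q-Y)+Y(p-X)-X(p-X)-Y(q-Y)\bigr)\,ds=\int d\,(d-p+q)\,ds .$$
Also $\|x\|-\|y\|=\int d\,ds$ and $|\underline x-\underline y|\le\int|d|\,ds$. Hence
$$|U(x,y)\Delta(y)|\,\frac{H_{\kappa'}(y)}{H_{\kappa'}(x)}\le C\exp\Bigl(\pi\int\bigl(2|\operatorname{Im}\lambda|\,|d|-\kappa'd-\nu\,d\,(d-p+q)\bigr)\,ds\Bigr).$$

Take $\kappa'>\kappa$ close enough to $\kappa$ that the hypothesis also holds for $\kappa'$. The integrand is then nonpositive, because $d$ is an integer. For $p=q$, use $d^2\ge|d|$. For $p=q+1$, use $d(d-1)\ge0$ when $d\ge0$, and $d(d-1)\ge2|d|$ when $d<0$. Thus
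$$|U(x,y)\Delta(y)|\le C\,H_{\kappa'}(x)/H_{\kappa'}(y), \tag{16}$$
with $C$ independent of $\lambda$. For $f\in\mathcal F_\kappa$ the quotient $f/H_{\kappa'}$ decays exponentially, so it is integrable. ∎

**Proof of Theorem 1(b).**

*Convergence.* Adding a constant $c$ to all spectral parameters multiplies the integrand of $\Psi$ by $e^{2\pi ic\underline x}$. So we may assume $2|\operatorname{Im}\lambda_j|<\kappa<\nu_g$ for all $j$. Lemma 3 gives absolute convergence. The majorants (16) do not depend on $\boldsymbol\lambda$, so $\Psi$ is holomorphic in $\boldsymbol\lambda$.

The same applies with $g^*$ in place of $g$. The function $\hat\eta$ is holomorphic and nonzero on the domain of (5). It therefore suffices to treat real $\boldsymbol\lambda$.

*Moving $\Lambda^*$ to the right.* By Lemma 3 with $\kappa=0$, every product of operators $\Lambda_k,\Lambda_k^*$ applied to $1$ is an absolutely convergent integral. By Fubini's theorem we may apply (4) to adjacent factors. Doing so $n-1$ times and using $\Lambda_1^*=\Lambda_1$, we get
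$$\Lambda_n^*(\lambda_1)\,\Psi_{\lambda_2,\dots,\lambda_n}=\prod_{j=2}^n\hat K_{g-g^*}(\lambda_1-\lambda_j)\;\Psi_{\lambda_1,\dots,\lambda_n}. \tag{17}$$

*Symmetry in $\boldsymbol\lambda$.* For $n=2$, the substitution $y\mapsto x_1+x_2-y$ in the defining integral exchanges $\lambda_1$ and $\lambda_2$.

Let $n\ge3$ and assume symmetry for $n-1$. By its definition, $\Psi_{\lambda_1,\dots,\lambda_n}$ is symmetric in $\lambda_1,\dots,\lambda_{n-1}$. The coefficient in (17) is nonzero and symmetric in $\lambda_2,\dots,\lambda_n$, so $\Psi_{\lambda_1,\dots,\lambda_n}$ is symmetric in these variables too. The two groups of permutations generate the full symmetric group.

*Reflection.* The substitution $g\mapsto g^*$ inverts both $S(g)$ and $\eta$. So the definitions give the first equality below, and iterating (17) gives the second:
$$\eta(x)^{-1}\Psi_{\boldsymbol\lambda}(x;g^*)=\Lambda_n^*(\lambda_n)\cdots\Lambda_1^*(\lambda_1)\,1=\hat\eta(\boldsymbol\lambda)\,\Psi_{\lambda_n,\dots,\lambda_1}(x;g).$$
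By the symmetry just proved, this is (5). ∎

**Proof of Theorem 1(c).** Add a common constant to $\lambda$ and all $\lambda_j$ so that
$$\max_j\operatorname{Im}\lambda_j=-\min_j\operatorname{Im}\lambda_j=\kappa/2 .$$
This multiplies both sides by the same exponential. The hypotheses become $\kappa<\nu_g$ and $2|\operatorname{Im}\lambda|+\kappa<\nu_{g^*}$. By Lemma 3, each of the integrals
$$\Lambda_n(\lambda_n)\cdots\Lambda_{k+1}(\lambda_{k+1})\,Q_k^*(\lambda)\,\Lambda_k(\lambda_k)\cdots\Lambda_1(\lambda_1)\,1,\qquad 0\le k\le n,$$
converges absolutely. Apply (3) for $k=n,\dots,1$, and use $Q_0^*=1$. ∎
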